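\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tree}{Tree}
\DeclareMathOperator{\BWGL}{BWGL}
\DeclareMathOperator{\LD}{LD}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
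\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\begin{document}

\title[Sharp weak lower density]{The sharp threshold in the weak lower density condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma_{d,n}<1$ be the Besicovitch constant, the threshold above which the lower $d$-density of a subset of $\R^n$ forces rectifiability. We show that an Ahlfors $d$-regular set $E\subseteq\R^n$ is uniformly rectifiable if, for a single $\sigma>\sigma_{d,n}$, the pairs $(x,r)$ with $\cH^d_\infty(E\cap B(x,r))<\sigma(2r)^d$ form a Carleson set. This fails for every $\sigma<\sigma_{d,n}$. Azzam and Hyde had obtained uniform rectifiability by assuming the Carleson condition for all $\sigma<1$.

The result follows from an estimate that holds for arbitrary subsets of $\R^n$: the sum of $\ell(Q)^d$ over the non-flat cubes is controlled by Hausdorff measure plus the same sum over the cubes of density below $\sigma$. We also show that the weak lower density condition does not imply big pieces of Lipschitz graphs. These two results answer questions recorded by Azzam and Hyde.
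\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set of finite Hausdorff measure is rectifiable as soon as its lower density is large enough. Let $0<d<n$ be integers, and for $F\subseteq\R^n$ write
\[
\Theta^d_*(F,x)=\liminf_{r\to0}\frac{\cH^d(F\cap B(x,r))}{(2r)^d}.
\]
The {\it Besicovitch constant} $\sigma_{d,n}$ is the infimum of those $\sigma$ for which every Borel set $F\subseteq \R^n$ with $\cH^d(F)<\infty$ and $\Theta^d_*(F,x)>\sigma$ at $\cH^d$-a.e.\ $x\in F$ is $d$-rectifiable. Besicovitch \cite{Bes} proved that $\sigma_{1,2}\le 3/4$, and an example of his, analyzed by Dickinson \cite{Dic}, gives $\sigma_{1,2}\geq1/2$. Preiss and Ti\v ser \cite{PT} showed that $\sigma_{1,n}\le(2+\sqrt{46})/12$, and the planar bound was lowered to $7/10$ in \cite{DGMV}. In a very recent preprint, Wang and Zhao \cite[Theorem 1.1]{WZ} prove that $\sigma_{1,n}=1/2$ for all $n$. In general,
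\[
\tfrac12\le\sigma_{d,n}<1
\]
by \cite{Cap} and \cite{Pre}. Chleb\'ik found an upper bound below $1$ that depends only on $d$; see the survey \cite{Mat21}.

Our purpose is to show that the same constant governs uniform rectifiability. A closed set $E\subseteq \R^n$ is {\it Ahlfors $d$-regular} if $\cH^d(E\cap B(x,r))\sim r^d$ for $x\in E$ and $0<r<\diam E$. It is {\it uniformly rectifiable} (UR) if, in addition, there are $L,c>0$ such that each of these sets $E\cap B(x,r)$ meets an $L$-Lipschitz image of a $d$-dimensional ball of radius $r$ in measure at least $cr^d$. A set $\mathscr A\subseteq E\times(0,\diam E)$ is a {\it Carleson set} if
\[
\int_0^R\int_{E\cap B(z,R)}1_{\mathscr A}(x,r)\,d\cH^d(x)\frac{dr}r\lesssim R^d\quad\mbox{for all }z\in E,\ R>0.
\]
David and Semmes \cite{DS91,DS93} introduced UR sets and characterized them by many Carleson conditions. One of these, the weak constant density condition, was shown to imply UR in all dimensions by Tolsa \cite{Tol15}. See also \cite{Jez} for sets with density close to $1$, and \cite{Kra} for metric spaces.

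Azzam and Hyde \cite{AH} found a one-sided criterion. Let $\cB_{\rm WLD}(\ve)$ consist of the pairs $(x,r)$ such that
\begin{equation}\label{e:WLD}
\cH^d_\infty(E\cap B(y,t))<(2t)^d-\ve(2r)^d
\end{equation}
for some $y\in E\cap B(x,r)$ and $0<t<r$. Their main theorem says that an Ahlfors regular set is UR if it satisfies the {\it weak lower density condition} (WLD), that is, if $\cB_{\rm WLD}(\ve)$ is a Carleson set for every $\ve>0$. The proof approximates $E$ by supports of uniform measures and then appeals to \cite{Tol15}, so it needs densities very close to $1$.

We work with the simpler sets
\[
\cB_E(\sigma)=\{(x,r)\in E\times(0,\diam E):\cH^d_\infty(E\cap B(x,r))<\sigma(2r)^d\}.
\]
The WLD holds exactly when $\cB_E(\sigma)$ is a Carleson set for all $\sigma<1$ (Lemma \ref{l:compare}). Our main result identifies the values of $\sigma$ that are really needed.

\begin{theorem}\label{t:main}
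Let $0<d<n$ be integers.
\begin{enumerate}
\item If $\sigma>\sigma_{d,n}$, then every Ahlfors $d$-regular set $E\subseteq\R^n$ for which $\cB_E(\sigma)$ is a Carleson set is UR.
\item If $0<\sigma<\sigma_{d,n}$, then there is a compact Ahlfors $d$-regular set $E\subseteq\R^n$ for which $\cB_E(\sigma)$ is a Carleson set, but which is not even rectifiable.
\end{enumerate}
\end{theorem}

In the notation of \cite{AH}, any single $\ve<1-\sigma_{d,n}$ suffices, and no $\ve>1-\sigma_{d,n}$ does. In particular, the threshold does not depend on the Ahlfors regularity constant or on the Carleson norm. For $d=1$ we can also treat the endpoint, and with the theorem of Wang and Zhao we get a complete answer.

\begin{corollary}\label{c:one}
Let $n\geq2$ and $\sigma>0$. The Carleson condition on $\cB_E(\sigma)$ implies UR for all Ahlfors $1$-regular sets $E\subseteq \R^n$ if and only if $\sigma>1/2$.
\end{corollary}

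This corollary is the only place where \cite{WZ} is used. For $d\geq2$ we do not decide the case $\sigma=\sigma_{d,n}$, and we do not compute $\sigma_{d,n}$.

Theorem \ref{t:main}(1) comes from an estimate in which $E$ has no regularity at all. Let $\cD$ be the Christ--David cubes of a set $E$, and let $B_Q$ be the ball of radius $\ell(Q)$ associated with $Q\in\cD$ (see Section \ref{s:notation}). For a ball $B$ of radius $r$ and a $d$-plane $V$, put
\[
d_B(E,V)=\frac1r\max\Big\{\sup_{y\in E\cap B}\dist(y,V),\ \sup_{y\in V\cap B}\dist(y,E)\Big\}.
\]
Given $A\geq1$ and $\eta>0$, we call $Q$ {\it non-flat} if $d_{AB_Q}(E,V)\geq\eta$ for all $V$. We say that $Q$ has {\it $\sigma$-low density} if $\cH^d_\infty(E\cap B(y,t))<\sigma(2t)^d$ for some $y\in Q$ and $\ell(Q)/2\le t\le\ell(Q)$. For $R\in\cD$, set
\[
\BWGL(A,\eta,R)=\sum_{\substack{Q\subseteq R\\ \text{non-flat}}}\ell(Q)^d,\qquad
\LD(\sigma,R)=\sum_{\substack{Q\subseteq R\\ \sigma\text{-low density}}}\ell(Q)^d.
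\]

\begin{theorem}\label{t:general}
Let $\sigma>\sigma_{d,n}$, $A\geq1$ and $\eta>0$. For every nonempty set $E\subseteq\R^n$ and every $R\in\cD$,
\[
\BWGL(A,\eta,R)\lesssim_{n,d,\sigma,A,\eta}\cH^d(R)+\LD(\sigma,R).
\]
\end{theorem}

The introduction of \cite{AH} ends with two questions from its referee. One of them leads the authors to ask whether such an inequality holds for lower content regular sets, with $\LD(\sigma,R)$ replaced by the sum over the cubes for which \eqref{e:WLD} occurs at $(x_Q,C\ell(Q))$. If $C>1$ and $\ve\le(1-\sigma)(2C)^{-d}$, these cubes include all those of $\sigma$-low density. So Theorem \ref{t:general} gives a positive answer, without lower regularity.

The other question is whether the WLD implies {\it big pieces of Lipschitz graphs} (BPLG). This property is defined like UR, with rotated $L$-Lipschitz graphs in place of Lipschitz images. Azzam and Hyde proposed testing it on an unpublished example of Hrycak, which is described in \cite{Azz}. We carry out this test, and find that the conclusion of Theorem \ref{t:main}(1) cannot be strengthened in this way.

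\begin{theorem}\label{t:graphs}
For all $0<d<n$ there is a compact Ahlfors $d$-regular set in $\R^n$ that satisfies the WLD and does not have BPLG.
\end{theorem}

The proof of Theorem \ref{t:general} has two parts. In the first, we start from a fine cover of $R$ and merge its members whenever this lowers the cost by a definite factor. Away from the merges, the cover defines a measure with nearly optimal upper and lower density bounds. This is a version, with sharp constants, of the Frostman-type construction of Azzam and Villa \cite{AV}, and it takes the place of the martingale argument that \cite{AH} adapts from Schul.

The second part, Proposition \ref{p:deep}, contains the main new idea. It says that few points can pass through many non-flat scales while obeying these density bounds. Weak limits of counterexamples, as used in \cite[Chapter III.5]{DS93} and \cite{AH}, do not suffice here, because the non-flat scales may be so far apart that every limit is rectifiable. Instead, we repeatedly cut small pieces out of a counterexample and paste in similar pieces that have many more non-flat scales. The outcome is an unrectifiable set with lower density above $\sigma_{d,n}$, which cannot exist. The argument gives no explicit value for the constant in Theorem \ref{t:general}.

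\section{Notation}\label{s:notation}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ whose dependence is specified in context, and $a\sim b$ if $a\lesssim b\lesssim a$. Balls are closed, and $B^\circ$ denotes the open ball. Hausdorff measure $\cH^d$ and content $\cH^d_\infty$ are defined by the sums $\sum(\diam U_i)^d$, with no normalizing factor. By the isodiametric inequality, both assign the value $(2r)^d$ to a $d$-dimensional disc of radius $r$.

For finite Borel measures on $\R^n$, let
\[
\|\mu-\nu\|=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:|f|\le1,\ \Lip f\le1\Big\}.
\]
This metric is complete and induces weak convergence, and the measures of mass at most $M$ on a given compact set form a compact family \cite[Chapter 11]{Dud}.

We use the cubes of David and Christ \cite{Dav,Chr}; see \cite{KRS} for a construction that applies to any nonempty $E\subseteq\R^n$. There are partitions $\cD_j$ of $E$, $j\in\mathbb Z$, such that $\cD_{j+1}$ refines $\cD_j$. Each $Q\in\cD_j$ has a center $x_Q\in Q$, and with $\ell(Q)=2^{-j}$ and $B_Q=B(x_Q,\ell(Q))$ we have
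\[
E\cap c_0B_Q\subseteq Q\subseteq B_Q
\]
for an absolute constant $c_0\in(0,1)$. Cubes of different generations are regarded as distinct, and $Q\subseteq R$ means that $Q$ is $R$ or a descendant of $R$. In that case $LB_Q\subseteq LB_R$ for all $L\geq2$. The centers in $\cD_j$ are $c_02^{-j}$-separated, so each cube has boundedly many children.

\begin{lemma}\label{l:compare}
Let $E$ be Ahlfors $d$-regular and $0<\sigma'<\sigma<1$. If $\cB_{\rm WLD}(1-\sigma)$ is a Carleson set, then so is $\cB_E(\sigma)$. If $\cB_E(\sigma)$ is a Carleson set, then $\LD(\sigma',R)\lesssim\ell(R)^d$ whenever $\ell(R)\le\diam E$, and $\cB_{\rm WLD}(1-\sigma')$ is a Carleson set.
\end{lemma}

\begin{proof}
Taking $y=x$ and $t$ close to $r$ in \eqref{e:WLD} shows that $\cB_E(\sigma)\subseteq\cB_{\rm WLD}(1-\sigma)$.

Choose $c\in(0,1/4)$ with $\sigma(1-2c)^d\geq\sigma'$. If $(y,t)$ witnesses that $Q$ has $\sigma'$-low density, then
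\[
(E\cap B(y,ct))\times((1-2c)t,(1-c)t)\subseteq\cB_E(\sigma).
\]
These regions have bounded overlap as $Q$ varies, and each has measure $\gtrsim\ell(Q)^d$ for $d\cH^d\,dr/r$. This bounds $\LD(\sigma',R)$.

Finally, \eqref{e:WLD} with $\ve=1-\sigma'$ forces $t>\ve^{1/d}r$ and $\cH^d_\infty(E\cap B(y,t))<\sigma'(2t)^d$. So each $(x,r)\in\cB_{\rm WLD}(1-\sigma')$ has a cube $Q$ of $\sigma'$-low density with $\ell(Q)\sim r$ and $\dist(x,Q)\le r$. The pairs belonging to a given $Q$ have measure $\lesssim\ell(Q)^d$, and the last assertion follows.
\end{proof}

\section{Measures with many non-flat scales}\label{s:deep}

Here we state the result about measures on which Theorem \ref{t:general} rests. Its proof is postponed to Section \ref{s:paste}. We measure flatness by Tolsa's coefficients \cite{Tol09},
\[
\alpha_\mu(x,r)=\frac1{r^{d+1}}\inf_{c,V}\ \sup_f\Big|\int f\,d\mu-c\int_Vf\,d\cH^d\Big|,
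\]
where $c\geq0$, $V$ is a $d$-plane, and $f$ is $1$-Lipschitz and supported in $B(x,r)$. Directly from the definition,
\begin{align}
\alpha_\mu(x,r)&\geq(s/r)^{d+1}\alpha_\mu(y,s)&&\mbox{if }B(y,s)\subseteq B(x,r),\label{e:amon}\\
|\alpha_\mu(x,r)-\alpha_\nu(x,r)|&\le r^{-d-1}\|\mu-\nu\|&&\mbox{if }r\le1.\label{e:acont}
\end{align}

\begin{definition}\label{d:deep}
Let $a,b,\gamma>0$. A point $x$ is {\it $N$-deep for $\mu$ below scale $s_0$} if there are radii $s_1,\dots,s_N>0$, with $s_1\le s_0$ and $s_{i+1}\le s_i/2$ for $1\le i<N$, such that
\begin{enumerate}
\item[(D1)] $\alpha_\mu(x,s_i)\geq\gamma$ for $1\le i\le N$;
\item[(D2)] $\mu(B(x,r))\geq a(2r)^d$ for $s_N\le r\le s_0$;
\item[(D3)] $\mu(S)\le br^d$ whenever $r\geq s_N$ and $S$ is compact, $x\in S$, and $\diam S\le r$.
\end{enumerate}
\end{definition}

An $(N+1)$-deep point is $N$-deep. The definition is preserved if we dilate space by a factor $t$ and multiply masses by $t^d$. It is also preserved if we restrict $\mu$ to a Borel set containing $B(x,s_0)$.

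\begin{proposition}\label{p:deep}
Let $a,b,\gamma,\ve>0$ with $a/b>\sigma_{d,n}$. There is $N=N(n,d,a,b,\gamma,\ve)$ with the following property. If $\mu$ is a finite Borel measure, and $G$ is a finite subset of a ball of radius $s_0$ whose points are all $N$-deep for $\mu$ below scale $s_0$, then $\mu(G)\le\ve s_0^d$.
\end{proposition}

Finite sets are enough for us because the measures in the next section are purely atomic.

\section{Proof of Theorems \ref{t:general} and \ref{t:main}(1)}

Fix $E,R,\sigma,A$ and $\eta$ as in Theorem \ref{t:general}. We may assume that $\eta<1$ and that
\[
\Lambda:=\cH^d(R)+\LD(\sigma,R)<\infty.
\]
Let $M=4A$ and $L=16M$. Choose $0<\tau\le\min\{c_0,\eta/4\}$ so small that
\[
a:=\sigma(1-\tau)^d\quad\mbox{and}\quad b:=(1+\tau)(1+2\tau)^d
\]
satisfy $a/b>\sigma_{d,n}$. In this section, implicit constants depend only on $n,d,\sigma,A,\eta$.

\subsection{Cubes near the boundary}
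Call $Q\subseteq R$ a {\it boundary cube} if $L\ell(Q)>\ell(R)$ or $E\cap LB_Q\not\subseteq R$.

\begin{lemma}\label{l:bdry}
The sum of $\ell(Q)^d$ over the boundary cubes is $\lesssim\Lambda$. In particular, $\Lambda>0$.
\end{lemma}

\begin{proof}
Fix $m$ with $(L+1)2^{-m}\le c_0$. For $Q\subseteq R$, let $Q^*$ be the cube $m$ generations below $Q$ that contains $x_Q$. Then $LB_{Q^*}\subseteq c_0B_Q$, so no cube $P\subseteq Q^*$ is a boundary cube. It follows that a point can lie in $Q^*$ for at most $m$ boundary cubes $Q$.

Let $Q^{**}=(Q^*)^*$ and $B'_Q=B(x_{Q^*},\ell(Q^{**}))$, so that $E\cap B_Q'\subseteq Q^*$. Either $Q^{**}$ has $\sigma$-low density, or
\[
\cH^d(R\cap B'_Q)\geq\cH^d_\infty(E\cap B_Q')\gtrsim\ell(Q)^d.
\]
Since $Q\mapsto Q^{**}$ is injective, the boundary cubes of the first kind contribute $\lesssim\LD(\sigma,R)$. Those of the second kind contribute $\lesssim\cH^d(R)$, because their balls $B_Q'$ have overlap at most $m$ on $R$. Finally, $R$ itself is a boundary cube, so $\Lambda>0$.
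\end{proof}

\subsection{Merging a cover}
Fix a large integer $J$. We will bound the part of $\BWGL(A,\eta,R)$ that comes from cubes with $\ell(Q)\geq2^{-J}$, uniformly in $J$. Put $\rho=\tau^22^{-J}$. The {\it cost} of a family of sets $U$ is $\sum(\diam U)^d$. Let $\cU_{J+1}$ be a countable cover of $R$, of cost at most $2\Lambda$, by sets of diameter less than $\rho$ that meet $R$.

For $j=J,J-1,\dots$, down to the generation of $R$, we obtain a cover $\cU_j$ from $\cU_{j+1}$ as follows. Suppose that some $S\subseteq\R^n$ has $\rho\le\diam S\le L2^{-j}$, and that the members of the current cover contained in $S$ have cost greater than $(1+\tau)(\diam S)^d$. Then we replace all these members by $S$. Such a step lowers the cost by at least $\tau(\diam S)^d\geq\tau\rho^d$. So after finitely many steps no such $S$ remains, and we call the resulting cover $\cU_j$.

If $\cS$ is the list of all the sets inserted, for all $j$, then
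\begin{equation}\label{e:merge}
\sum_{S\in\cS}(\diam S)^d\le2\Lambda/\tau.
\end{equation}
The members of $\cU_j$ meet $R$ and have diameter at most $L2^{-j}$. Also, since a set of diameter at most $s$ lies in one of diameter exactly $s$,
\begin{equation}\label{e:stop}
\sum_{U\in\cU_j,\ U\subseteq S}(\diam U)^d\le(1+\tau)s^d\quad\mbox{if }\diam S\le s\mbox{ and }\rho\le s\le L2^{-j}.
\end{equation}
Choose points $p_U\in U\cap R$ and set
\[
\mu_j=\sum_{U\in\cU_j}(\diam U)^d\,\delta_{p_U}.
\]

Call a cube $Q\subseteq R$ with $\ell(Q)\geq2^{-J}$ {\it exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $Q$ is a boundary cube;
\item[(E2)] $LB_Q$ meets a cube $P\subseteq R$ of $\sigma$-low density with $\tau\ell(Q)/2\le\ell(P)\le L\ell(Q)$;
\item[(E3)] $LB_Q$ meets a set $S\in\cS$ with $\tau^2\ell(Q)\le\diam S\le L\ell(Q)$.
\end{enumerate}
Each $P$ or $S$ is responsible for boundedly many cubes $Q$, all of size comparable to its own. By Lemma \ref{l:bdry} and \eqref{e:merge},
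\begin{equation}\label{e:exc}
\sum_{Q\text{ exceptional}}\ell(Q)^d\lesssim\Lambda.
\end{equation}
If $T\subseteq R$ has $\ell(T)\geq2^{-J}$ and is not exceptional, let $\Tree(T)$ consist of the cubes $Q\subseteq T$ with $\ell(Q)\geq2^{-J}$ such that no $Q'$ with $Q\subseteq Q'\subseteq T$ is exceptional.

\begin{lemma}\label{l:density}
Let $T\in\cD_j$, $Q\in\Tree(T)$, $x\in E\cap AB_Q$ and $\tau\ell(Q)\le r\le4M\ell(Q)$. Then $\mu_j(B(x,r))\geq a(2r)^d$, and $\mu_j(S)\le br^d$ whenever $x\in S$ and $\diam S\le r$.
\end{lemma}

\begin{proof}
Any $U\in\cU_j$ that meets $LB_Q$ has $\diam U<\tau^2\ell(Q)$. Otherwise $U\in\cS$ and $\tau^2\ell(Q)\le\diam U\le L\ell(T)$, so some cube between $Q$ and $T$ satisfies (E3). Since $B(x,r)\subseteq LB_Q$, every $U\in\cU_j$ meeting $B(x,r)$ therefore has diameter less than $\tau r$.

As (E1) fails, $E\cap B(x,(1-\tau)r)$ lies in $R$. It is thus covered by sets $U\in\cU_j$ with $p_U\in B(x,r)$. Take a cube $P\ni x$ with $\ell(P)/2\le(1-\tau)r\le\ell(P)$. Then $P\subseteq R$, and $P$ does not have $\sigma$-low density because (E2) fails. Hence
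\[
\mu_j(B(x,r))\geq\cH^d_\infty(E\cap B(x,(1-\tau)r))\geq a(2r)^d.
\]
For the upper bound, each $U$ with $p_U\in S$ lies in the $\tau r$-neighborhood of $S$. Apply \eqref{e:stop} to this neighborhood, with $s=(1+2\tau)r$.
\end{proof}

\begin{lemma}\label{l:alpha}
There is $\gamma=\gamma(n,d,\sigma,A,\eta)>0$ such that, if $T\in\cD_j$ and $Q\in\Tree(T)$ is non-flat, then $\alpha_{\mu_j}(x,M\ell(Q))\geq\gamma$ for all $x\in Q$.
\end{lemma}

\begin{proof}
Rescale so that $\ell(Q)=1$. Put $s=\eta/4$, $c_1=as(2s)^d/3$ and $\gamma=c_1M^{-d-1}$. For $y\in AB_Q$, the function $f_y=(2s-|\cdot-y|)_+$ is $1$-Lipschitz and supported in $B(x,M)$. If $\alpha_{\mu_j}(x,M)<\gamma$, there are $c$ and $V$ such that
\[
\Big|\int f_y\,d\mu_j-c\int_Vf_y\,d\cH^d\Big|<c_1\quad\mbox{for all }y\in AB_Q.
\]
For $y\in E\cap AB_Q$, Lemma \ref{l:density} gives $\int f_y\,d\mu_j\geq3c_1$. So $c\int_Vf_y\,d\cH^d>2c_1$, and in particular $\dist(y,V)<2s$. For $z\in V\cap AB_Q$ we have $\int_Vf_z\,d\cH^d\geq\int_Vf_{x_Q}\,d\cH^d$, because $f_z$ is centered on $V$. So $\int f_z\,d\mu_j>c_1$, and $\dist(z,E)<2s$. Thus $d_{AB_Q}(E,V)<\eta$, a contradiction.
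\end{proof}

\subsection{Counting non-flat cubes}

\begin{lemma}\label{l:tree}
The sum of $\ell(Q)^d$ over the non-flat cubes in $\Tree(T)$ is $\lesssim\ell(T)^d$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $\cF_k(T)$ consist of the non-flat cubes $Q\in\Tree(T)\setminus\{T\}$ for which exactly $k$ cubes $Q'\neq T$ with $Q\subseteq Q'\subseteq T$ are non-flat. The cubes in $\cF_k(T)$ are disjoint.

Let $T\in\cD_j$, and let $\mu$ be the restriction of $\mu_j$ to $2MB_T$. By Lemma \ref{l:density},
\begin{equation}\label{e:mass}
\mu(\R^n)\le b(4M\ell(T))^d,\qquad\mu(Q)\geq\mu(c_0B_Q)\gtrsim\ell(Q)^d\quad\mbox{for }Q\in\Tree(T).
\end{equation}
Hence
\begin{equation}\label{e:Fk}
\sum_{Q\in\cF_k(T)}\ell(Q)^d\lesssim\ell(T)^d\quad\mbox{for every }k.
\end{equation}

Every point of a cube $Q\in\cF_N(T)$ is $N$-deep for $\mu$ below scale $M\ell(T)$. Indeed, take the radii $M\ell(Q')$, where $Q'$ runs over the $N$ non-flat cubes in the definition of $\cF_N(T)$. Lemma \ref{l:alpha} gives (D1). Lemma \ref{l:density}, applied to the cubes between $Q$ and $T$, gives (D2), and it gives (D3) for $r\le4M\ell(T)$. For larger $r$, (D3) follows from \eqref{e:mass}.

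Since $\mu$ is purely atomic, Proposition \ref{p:deep} shows that $\mu(\bigcup\cF_N(T))/\ell(T)^d$ is as small as we like when $N$ is large. By \eqref{e:mass}, there is $N$, independent of $T$ and $J$, such that
\[
\sum_{Q\in\cF_N(T)}\ell(Q)^d\le\tfrac12\ell(T)^d.
\]
We finish with the usual John--Nirenberg iteration. Since $\cF_{N+k}(T)=\bigcup_{Q\in\cF_N(T)}\cF_k(Q)$, this inequality and \eqref{e:Fk} give
\[
\sum_{Q\in\cF_{iN+k}(T)}\ell(Q)^d\lesssim2^{-i}\ell(T)^d\quad\mbox{for }i\geq0,\ 1\le k\le N.
\]
Now sum over $i$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
The cube $R$ is exceptional. So every $Q\subseteq R$ with $\ell(Q)\geq2^{-J}$ is either exceptional or belongs to $\Tree(T)$ for some child $T$ of an exceptional cube. By Lemma \ref{l:tree} and \eqref{e:exc}, the sum of $\ell(Q)^d$ over the non-flat ones is $\lesssim\Lambda$. Let $J\to\infty$.
\end{proof}

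\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Decreasing $\sigma$ if necessary, assume that $\sigma<1$, and pick $\sigma'\in(\sigma_{d,n},\sigma)$. Lemma \ref{l:compare} and Theorem \ref{t:general} give $\BWGL(A,\eta,R)\lesssim\ell(R)^d$ for all $A$, $\eta$ and all $R$ with $\ell(R)\le\diam E$. This is the bilateral weak geometric lemma, which for Ahlfors regular sets is equivalent to UR \cite[Theorem I.2.4]{DS93}.
\end{proof}

\section{Proof of Proposition \ref{p:deep}}\label{s:paste}

Throughout this section $\gamma$ is fixed, while $a$ and $b$ will vary slightly. We work in the complete metric space of pairs $z=(\nu,\lambda)$ of finite Borel measures, with $\|z-z'\|=\|\nu-\nu'\|+\|\lambda-\lambda'\|$.

\subsection{Limits of deep configurations}
Let $\cC_N(a,b)$ be the set of pairs $(\mu,\mu|_G)$, where $G$ is a finite set of points that are $N$-deep for $\mu$ below scale $1$, with constants $a,b$. These sets decrease as $N$ grows. Define
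\[
\cZ(a,b)=\bigcap_{N\geq1}\overline{\cC_N(a,b)}.
\]
This set is closed, and it grows when $a$ decreases or $b$ increases.

\begin{lemma}\label{l:rect}
If $a/b>\sigma_{d,n}$ and $(\nu,\lambda)\in\cZ(a,b)$, then $\lim_{r\to0}\alpha_\nu(x,r)=0$ for $\lambda$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Write $(\nu,\lambda)$ as the limit of pairs $(\mu_N,\mu_N|_{G_N})\in\cC_N(a,b)$. Then $\lambda\le\nu$, and each point of $F=\supp\lambda$ is a limit of points $x_N\in G_N$. The last radius of $x_N$ is at most $2^{1-N}$. So we may pass to the limit in (D2) and (D3), using slightly enlarged sets, to get
\[
\nu(B(x,r))\geq a(2r)^d\quad(x\in F,\ 0<r\le1),\qquad\nu(S)\le b(\diam S)^d
\]
for all compact $S$ meeting $F$. The first bound gives $\cH^d|_F\lesssim\nu|_F$ \cite[Theorem 6.9]{Mat95}, and the second gives $\nu|_F\le b\cH^d|_F$.

By the density theorem for Radon measures \cite[Corollary 2.14]{Mat95}, $\nu(F\cap B(x,r))/\nu(B(x,r))\to1$ at almost every $x\in F$. At such points $\Theta^d_*(F,x)\geq a/b>\sigma_{d,n}$. Therefore $F$ is rectifiable. Consequently, for almost every $x\in F$, the blow-ups $r^{-d}\nu(x+r\,\cdot)$ converge weakly to a multiple of $\cH^d$ on a $d$-plane (see \cite[Chapters 14--16]{Mat95}), and so $\alpha_\nu(x,r)\to0$.
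\end{proof}

The non-flat scales of the approximating measures may disappear in the limit. The next lemma brings some of them back by a small perturbation. For $k\geq1$, define the open set
\[
W_k(\nu)=\bigcup\{B^\circ(y,4s):y\in\R^n,\ 0<s\le2^{1-k},\ \alpha_\nu(y,s)>\gamma/2\}.
\]

\begin{lemma}\label{l:paste}
Let $z\in\cZ(a,b)$, $0<a'<a$, $b'>b$, $0<\xi<1$ and $k\geq1$. There is $z'=(\nu',\lambda')\in\cZ(a',b')$ such that $\|z-z'\|\le\xi$ and $\supp\lambda'\subseteq W_k(\nu')$.
\end{lemma}

\subsection{Cutting and pasting}
This subsection proves Lemma \ref{l:paste}. Implicit constants depend only on $n,d,a,b$ and the total mass of the first component of $z$. Fix $\theta\in(0,1/4)$ with
\begin{equation}\label{e:theta}
a(1-2\theta)^d>a',\qquad b(1+2\theta)^d<b'.
\end{equation}
We will choose $\delta\in(0,1/3)$ small, and then $\kappa\in(0,\theta\delta)$ much smaller. These choices depend only on the data of the lemma.

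\medskip
\noindent{\it Step 1: patterns.}
A {\it pattern} is a pair $(m,H)$, where $m$ is a nonzero measure on $B(0,3)$ of mass at most $6^db$, and $H\subseteq B(0,3)$ is finite and nonempty. It has {\it depth $N$} if all points of $H$ are $N$-deep for $m$ below scale $\delta$, with constants $a,b$. The distance between two patterns is
\[
\|m-m'\|+\|m|_H-m'|_{H'}\|+d_{\rm H}(\supp m,\supp m')+d_{\rm H}(H,H'),
\]
where $d_{\rm H}$ is the Hausdorff distance. The space of patterns is totally bounded, so we can divide it into finitely many classes of diameter less than $\kappa$. In some classes the depths that occur are bounded. Let $N_0$ exceed all of these finitely many bounds. Then:
\begin{equation}\label{e:pump}
\mbox{a pattern of depth $N_0$ is within $\kappa$ of patterns of every depth.}
\end{equation}

\medskip
\noindent{\it Step 2: cutting.}
Let $N=k+N_0+\lceil\log_2(2/\delta)\rceil$, and choose $(\mu,\mu|_G)\in\cC_N(a,b)$ within $\xi/2$ of $z$. For $x\in G$, fix radii as in Definition \ref{d:deep}, and let $\rho(x)\le2^{1-k}$ be the $k$-th of them. Go through $G$ in order of non-increasing $\rho$, and select $x$ if $B(x,\rho(x))$ misses the balls already selected. This gives disjoint balls $B(x_j,r_j)$, with $r_j=\rho(x_j)$ non-increasing in $j$. Each $x\in G$ lies in some $B(x_j,2r_j)$ with $r_j\geq\rho(x)$. By (D2),
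\begin{equation}\label{e:rj}
r_j^d\lesssim\mu(B(x_j,r_j)),\quad\mbox{and hence}\quad\sum_jr_j^d\lesssim1.
\end{equation}
By (D3), $\mu(B(x_j,4r_j))\lesssim r_j^d$. Averaging over the radius, we find $t_j\in[2r_j,3r_j]$ such that the shell
\[
\Sigma_j=\{y:\big||y-x_j|-t_j\big|\le3\delta r_j\}
\]
has $\mu(\Sigma_j)\lesssim\delta r_j^d$. Put
\[
V_i=B(x_i,t_i)\setminus\bigcup_{j<i}B(x_j,t_j),\qquad G_i=(G\cap V_i)\setminus\bigcup_j\Sigma_j,\qquad\mu_i=\mu|_{V_i},
\]
and let $I=\{i:G_i\neq\emptyset\}$. The sets $V_i$ are disjoint and cover $G$, so
\begin{equation}\label{e:loss}
\mu\Big(G\setminus\bigcup_{i\in I}G_i\Big)\lesssim\delta.
\end{equation}

Let $x\in G_i$. Then $B(x_i,t_i)$ is the first of these balls that contains $x$, so $\rho(x)\le r_i$. Since $x$ avoids the shells and $r_j\geq r_i$ for $j<i$, we also have
\begin{equation}\label{e:sep}
B(x,3\delta r_i)\subseteq V_i,\qquad\dist(x,V_j)\geq3\delta\max\{r_i,r_j\}\quad\mbox{for }j\neq i.
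\end{equation}
By the choice of $N$, the last $N_0$ radii of $x$ are at most $\delta r_i/2$. So $x$ is $N_0$-deep for $\mu_i$ below scale $\delta r_i$. Moreover, $x$ satisfies (D2) for $\mu$ when $\delta r_i/2\le r\le1$, and (D3) for $\mu$ when $r\geq\delta r_i/2$.

\medskip
\noindent{\it Step 3: pasting.}
For $i\in I$, apply the map $y\mapsto(y-x_i)/r_i$ to $(\mu_i,G_i)$ and divide masses by $r_i^d$. The result is a pattern of depth $N_0$. Let $N'$ be arbitrary. By \eqref{e:pump} there is a pattern of depth $N'$ within distance $\kappa$. Scaling it back, we get $(\mu_i',G_i')$, carried by $B(x_i,3r_i)$, with the following properties:
\begin{enumerate}
\item[(P1)] the points of $G_i'$ are $N'$-deep for $\mu_i'$ below scale $\delta r_i$, with constants $a,b$;
\item[(P2)] each point of $G_i'$ is within $\kappa r_i$ of $G_i$, and each point of $\supp\mu_i'$ is within $\kappa r_i$ of $\overline{V_i}$;
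\item[(P3)] if $|f|\le1$ is Lipschitz, then $|\int f\,d\mu_i'-\int f\,d\mu_i|\le\kappa r_i^d\max\{1,r_i\Lip f\}$, and the same bound holds for $\mu_i'|_{G_i'}$ and $\mu_i|_{G_i}$.
\end{enumerate}
Define a positive measure and a finite set by
\[
\mu'=\mu+\sum_{i\in I}(\mu_i'-\mu_i),\qquad G'=\bigcup_{i\in I}G_i'.
\]
By \eqref{e:sep}, (P2) and $\kappa<\delta$, for $x\in G_i$ and $j\in I\setminus\{i\}$,
\begin{equation}\label{e:sep2}
\dist(x,\supp\mu_j\cup\supp\mu_j')>2\delta\max\{r_i,r_j\}.
\end{equation}
It follows that the sets $G_i'$ are disjoint, and that
\begin{equation}\label{e:local}
\mu'=\mu_i'\quad\mbox{on }B(x',\delta r_i),\quad\mbox{for each }x'\in G_i'.
\end{equation}
In particular $\mu'|_{G'}=\sum_{i\in I}\mu_i'|_{G_i'}$. From (P3), \eqref{e:rj} and \eqref{e:loss} we obtain
\[
\|\mu'-\mu\|+\|\mu'|_{G'}-\mu|_G\|\lesssim\kappa+\delta\lesssim\delta.
\]
Fix $\delta$ so small that the left side is at most $\xi/2$.

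\medskip
\noindent{\it Step 4: larger scales hardly change.}
Let $x\in G_i$ and $r\geq\delta r_i$. Suppose that $f$ is supported in $B(x,4r)$, with $|f|\le1$ and $\Lip f\le1/(\theta r)$. We claim that
\begin{equation}\label{e:error}
\Big|\int f\,d\mu'-\int f\,d\mu\Big|\le\omega r^d,\qquad\mbox{where }\omega\lesssim\kappa\theta^{-1}\delta^{-d-1}.
\end{equation}
Only those $j\in I$ for which $\supp\mu_j\cup\supp\mu_j'$ meets $B(x,4r)$ contribute. Each of them has $r_j\le2r/\delta$, by \eqref{e:sep2} if $j\neq i$ and by assumption if $j=i$. Their disjoint balls $B(x_j,r_j)$ therefore lie in $B(x,12r/\delta)$. By \eqref{e:rj} and (D3), the sum of $r_j^d$ over these $j$ is $\lesssim(r/\delta)^d$. By (P3), each contributes at most $2\kappa r_j^d/(\theta\delta)$. This proves \eqref{e:error}.

We now show that, if $\kappa$ is small,
\begin{equation}\label{e:new}
(\mu',\mu'|_{G'})\in\cC_{N'}(a',b').
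\end{equation}
Let $x'\in G_i'$, with the radii provided by (P1). By \eqref{e:local}, (D1) holds, and so do (D2) and (D3) for $r\le\delta r_i$. Suppose that $r\geq\delta r_i$, and pick $x\in G_i$ with $|x-x'|\le\kappa r_i\le\theta r$. If $r\le1$, apply \eqref{e:error} to a function $0\le f\le1$ that equals $1$ on $B(x,(1-2\theta)r)$ and vanishes outside $B(x,(1-\theta)r)\subseteq B(x',r)$. We get
\[
\mu'(B(x',r))\geq a(1-2\theta)^d(2r)^d-\omega r^d.
\]
Next let $S\ni x'$ be compact with $\diam S\le r$, and take $f=(1-\dist(\cdot,S)/(\theta r))_+$. The closed $\theta r$-neighborhood of $S$ contains $x$ and has diameter at most $(1+2\theta)r$. Hence
\[
\mu'(S)\le b(1+2\theta)^dr^d+\omega r^d.
\]
By \eqref{e:theta}, these two bounds give \eqref{e:new} once $\omega$ is small.

Finally, apply \eqref{e:error} with $r=r_i$ and $f=g/r_i$, where $g$ is $1$-Lipschitz and supported in $B(x_i,r_i)\subseteq B(x,4r_i)$. If $\omega\le\gamma/4$, this gives
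\begin{equation}\label{e:mark}
\alpha_{\mu'}(x_i,r_i)\geq\alpha_\mu(x_i,r_i)-\omega\geq3\gamma/4\quad\mbox{for }i\in I.
\end{equation}
Fix $\kappa$ accordingly. Note that neither $\delta$ nor $\kappa$ depends on $N_0$, $\mu$ or $N'$.

\medskip
\noindent{\it Step 5: the limit.}
Keep $\mu$, $G$ and the sets $V_i$ fixed, and let $N'\to\infty$. The measures $\mu_i'$ have bounded mass and lie on fixed compact sets. So a subsequence of $(\mu',\mu'|_{G'})$ converges to some $z'=(\nu',\lambda')$ with $\|z-z'\|\le\xi$. By \eqref{e:new}, $z'\in\cZ(a',b')$. By \eqref{e:mark} and \eqref{e:acont}, $\alpha_{\nu'}(x_i,r_i)>\gamma/2$ for $i\in I$. Thus
\[
\supp\lambda'\subseteq\bigcup_{i\in I}B(x_i,3r_i)\subseteq W_k(\nu'),
\]
and Lemma \ref{l:paste} is proved.\qed

\subsection{Conclusion of the proof}
Suppose that Proposition \ref{p:deep} fails for $a,b,\gamma,\ve$. After rescaling, for every $N$ there is $(\mu,\mu|_G)\in\cC_N(a,b)$ with $G\subseteq B(0,1)$ and $\mu(G)>\ve$. We may restrict $\mu$ to $B(0,2)$, and then its mass is at most $4^db$ by (D3). A subsequence converges to some $(\nu_0,\lambda_0)\in\cZ(a,b)$ with $\lambda_0(\R^n)\geq\ve$.

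Choose strictly monotone sequences $a_k\downarrow a_\infty$ and $b_k\uparrow b_\infty$, with $a_0=a$, $b_0=b$ and $a_\infty/b_\infty>\sigma_{d,n}$. Let
\[
O_k=\{(\nu,\lambda):\lambda(W_k(\nu))>\ve/2\}.
\]
This set is open. Indeed, if $(\nu,\lambda)\in O_k$, then some finite union $W$ of the open balls defining $W_k(\nu)$ has $\lambda(W)>\ve/2$. For $(\nu',\lambda')$ close to $(\nu,\lambda)$, we have $W\subseteq W_k(\nu')$ by \eqref{e:acont}, and $\lambda'(W)>\ve/2$ by lower semicontinuity.

Let $\Omega_0=\{(\nu,\lambda):\lambda(\R^n)>\ve/2\}$, which is open and meets $\cZ(a_0,b_0)$. Suppose that $\Omega_{k-1}\subseteq\Omega_0$ is open and meets $\cZ(a_{k-1},b_{k-1})$. Lemma \ref{l:paste} provides a point
\[
z_k\in\Omega_{k-1}\cap O_k\cap\cZ(a_k,b_k).
\]
Let $\Omega_k$ be an open ball about $z_k$, of radius at most $1/k$, whose closure lies in $\Omega_{k-1}\cap O_k$. By completeness, $z_k$ converges to a pair $(\nu,\lambda)$. This pair lies in $\cZ(a_\infty,b_\infty)$ and in every $O_k$.

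The sets $W_k(\nu)$ decrease, so their intersection has $\lambda$-measure at least $\ve/2$. At each point $x$ of this intersection, \eqref{e:amon} gives $\limsup_{r\to0}\alpha_\nu(x,r)\geq5^{-d-1}\gamma/2$. This contradicts Lemma \ref{l:rect}, and proves Proposition \ref{p:deep}.\qed

\section{Proof of Theorem \ref{t:main}(2) and Corollary \ref{c:one}}

\subsection{Below the threshold}
Let $\sigma<\sigma_1<\sigma_2<\sigma_{d,n}$. There is an unrectifiable Borel set $F$ of finite measure with $\Theta^d_*(F,\cdot)>\sigma_2$ almost everywhere on $F$. We will keep a compact piece of $F$ and replace its surroundings by discs, losing very little content.

The lower density bound passes to Borel subsets of $F$ \cite[Corollary 6.3]{Mat95}. So we may assume that $F$ is purely unrectifiable and has positive measure. The upper convex density theorem \cite[Theorem 2.3]{Fal} says that, for almost every $x\in F$, the upper limit of $\cH^d(F\cap S)/(\diam S)^d$ over convex sets $S\ni x$ with $\diam S\to0$ is $1$. Passing to a subset of positive measure and small diameter, we may therefore assume that $\nu=(\sigma_1/\sigma_2)\cH^d|_F$ satisfies
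\[
\nu(S)\le(\diam S)^d\quad\mbox{for all Borel sets }S.
\]
Using the lower density bound first for $F$ and then for a subset, we find compact sets $K_0\subseteq K_1\subseteq F$ of positive measure and $r_0>0$ such that, for $r\le r_0$,
\begin{equation}\label{e:K}
\begin{aligned}
\nu(B(x,r))&\geq\sigma_1(2r)^d&&\mbox{for }x\in K_1,\\
\nu(K_1\cap B(x,r))&\geq\sigma_1(2r)^d&&\mbox{for }x\in K_0.
\end{aligned}
\end{equation}
Fix $\tau\in(0,1/10)$ so small that, with $b=(1+2\tau)^d(1-\tau)^{-d}$,
\begin{equation}\label{e:tau}
\sigma_1(1-\tau)^d(1+\tau)^{-2d}\geq b\sigma.
\end{equation}
Implicit constants may depend on all the choices made so far.

Let $D(x)=\dist(x,K_0)$. Let $\nu_1$ be the average, over $v\in B(0,1)$, of the image of $\nu|_{K_1}$ under $x\mapsto x+\tau D(x)v$. Each of these maps is the identity on $K_0$ and changes distances by a factor between $1-\tau$ and $1+\tau$. Hence
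\begin{equation}\label{e:nu1}
\nu_1(S)\le(1-\tau)^{-d}(\diam S)^d,\qquad\nu_1(B(x,(1+\tau)r))\geq\sigma_1(2r)^d
\end{equation}
for all Borel $S$, all $x\in K_0$ and $r\le r_0$. The mass at $x\notin K_0$ has been spread uniformly over $B(x,\tau D(x))$. So on $\R^n\setminus K_0$, the measure $\nu_1$ has a Lebesgue density that is $\lesssim\nu(B(y,D(y)))D(y)^{-n}\lesssim D(y)^{d-n}$ at $y$.

Partition $\R^n\setminus K_0$ into Whitney cubes $W$, with $\diam W\le\dist(W,K_0)\le4\diam W$. Let $\cW$ consist of those with $\nu_1(W)>0$. Each $W\in\cW$ has a point $y_W\in K_1\setminus K_0$ with $\dist(y_W,W)\le\tau D(y_W)$. The balls $B(y_W,D(y_W)/2)$ have radii comparable to $\diam W$ and bounded overlap. By \eqref{e:K}, they have $\nu$-measure $\gtrsim(\diam W)^d$. Also, a ball of radius $R$ meets only boundedly many Whitney cubes of diameter greater than $R$. Therefore
\begin{equation}\label{e:whitney}
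\sum_{W\in\cW,\ W\cap B(z,R)\neq\emptyset}\min\{\diam W,R\}^d\lesssim R^d\quad\mbox{for all }z\in\R^n,\ R>0.
\end{equation}

Let $m\geq2/\tau$ be a large integer, and divide each $W\in\cW$ into $m^n$ congruent cubes $I$. Let $\Gamma_I$ be a closed $d$-dimensional disc with the same center as $I$, whose radius is a quarter of the side of $I$. Define the compact set
\[
E=K_0\cup\bigcup_I\Gamma_I.
\]
Let $\nu_2$ be the measure on $E$ obtained from $\nu_1$ by spreading each mass $\nu_1(I)$ uniformly over $\Gamma_I$.

\begin{lemma}\label{l:discs}
If $m$ is large, then $\cH^d_\infty(E\cap B(x,r))\geq\sigma(2r)^d$ whenever $r\le r_0$ and $D(x)\le\tau r$.
\end{lemma}

\begin{proof}
We first show that $\nu_2(S)\le bs^d$ for every Borel set $S$ of diameter $s>0$. If every $I$ that meets $S$ has $\diam I\le\tau s$, this follows by applying \eqref{e:nu1} to the $\tau s$-neighborhood of $S$. Otherwise $S$ meets some $I\subseteq W$ with $s<\diam W/(m\tau)\le\diam W/2$. Then $D\sim\diam W$ on $S$. So $S$ misses $K_0$ and meets $\lesssim1$ of the cubes $I'$, each of diameter comparable to $\diam W/m$. On their discs, $\nu_2$ has density $\lesssim m^{d-n}$ with respect to $\cH^d$. These constants do not depend on $m$, so $\nu_2(S)\le s^d$ if $m$ is large.

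It follows that $\cH^d_\infty(E\cap B(x,r))\geq\nu_2(B(x,r))/b$. Choose $x_0\in K_0$ with $|x-x_0|\le\tau r$. In passing from $\nu_1$ to $\nu_2$, the mass at $y$ moves by at most $D(y)/m\le\tau|y-x_0|$. Thus
\[
\nu_2(B(x,r))\geq\nu_2(B(x_0,(1-\tau)r))\geq\nu_1\Big(B\Big(x_0,\frac{1-\tau}{1+\tau}r\Big)\Big).
\]
The lemma now follows from \eqref{e:nu1} and \eqref{e:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Fix $m$ as in Lemma \ref{l:discs}, and let constants depend on it. The set $E$ is not rectifiable, since it contains $K_0$. It is upper regular by \eqref{e:whitney} and the upper bound on $\nu$.

Let $x\in E$ and $r\le r_0$. Either Lemma \ref{l:discs} applies, or $x$ lies on a disc $\Gamma_I$ and $r\lesssim\diam I$. In both cases $\cH^d(E\cap B(x,r))\gtrsim r^d$, so $E$ is Ahlfors regular. Moreover, as $\sigma<1$, the pair $(x,r)$ can belong to $\cB_E(\sigma)$ only if
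\[
x\in\Gamma_I\quad\mbox{and}\quad\dist(x,\partial\Gamma_I)\le r\lesssim\diam I
\]
for some $I$, where $\partial\Gamma_I$ is the boundary sphere of the disc. For a given $I$, the pairs of this kind in $B(z,R)\times(0,R)$ have measure $\lesssim\min\{\diam I,R\}^d$. By \eqref{e:whitney}, their total measure is $\lesssim R^d$. The pairs with $r_0<r<\diam E$ also form a Carleson set, so $\cB_E(\sigma)$ is a Carleson set.
\end{proof}

\subsection{The endpoint in dimension one}

\begin{proof}[Proof of Corollary \ref{c:one}]
Since $\sigma_{1,n}=1/2$ by \cite{WZ}, Theorem \ref{t:main}(1) covers $\sigma>1/2$. It remains to find an Ahlfors regular set $E\subseteq\R^2$ that is not UR and for which $\cB_E(1/2)$ is a Carleson set. We use a variant of Besicovitch's example \cite{Bes,Dic}.

For $k\geq1$ let $\ell_k=2^{-k^2}$. Let $g_k(t)$ equal $\ell_k/10$ if $\lfloor t/\ell_k\rfloor$ is odd, and $0$ otherwise. Let $E$ be the closure of the graph of $g=\sum_kg_k$ over $\R$; taking the closure adds only countably many points. On each interval $I=[i\ell_k,(i+1)\ell_k)$, the oscillation of $g$ is at most $h_k=\ell_{k+1}/5$. Since $h_k/\ell_k\to0$, the measure $\cH^1|_E$ is the image of Lebesgue measure under $t\mapsto(t,g(t))$. In particular $E$ is upper regular.

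Let $x=(t,g(t))$ with $t\in I$, and let $\ell_{k+1}/2\le r<\ell_k/2$. The projection of $E\cap B(x,r)$ to the first axis contains
\[
I\cap[t-(r-h_k),\,t+(r-h_k)].
\]
As $h_k\le2r/5$, this interval has length at least $r-h_k\geq r/2$, and it has length at least $r$ if $\dist(t,\partial I)\geq h_k$. For $r\geq\ell_1/2$, the projection contains an interval of length $2(r-\ell_1/5)\geq r$. Projections do not increase content. So $E$ is Ahlfors regular, and $(x,r)\in\cB_E(1/2)$ is possible only if, for some $k$,
\[
\dist(t,\ell_k\mathbb Z)<h_k\quad\mbox{and}\quad\ell_{k+1}/2\le r<\ell_k/2.
\]
In a box $B(z,R)\times(0,R)$, an index with $\ell_k\le R$ contributes $\lesssim R(\ell_{k+1}/\ell_k)\log(\ell_k/\ell_{k+1})$, which is summable in $k$. At most two other indices contribute, each $\lesssim\ell_{k+1}\log(2R/\ell_{k+1})\lesssim R$. Hence $\cB_E(1/2)$ is a Carleson set.

Finally, for large $k$, every ball $B(x,3\ell_k)$ centered on $E$ contains the graph over two adjacent intervals of length $\ell_k$, on which $g_1,\dots,g_{k-1}$ are constant. Up to an error $h_k=o(\ell_k)$, this graph consists of two horizontal segments whose heights differ by $\ell_k/10$. So for suitable $A$ and $\eta$, all cubes in infinitely many generations are non-flat. The bilateral weak geometric lemma fails, and $E$ is not UR.
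\end{proof}

\section{Proof of Theorem \ref{t:graphs}}

In this section, constants depend only on $n$ and $d$ unless stated otherwise. For a large integer $m$, put $\theta=\pi/m$, $\zeta=e^{i\theta}$, $\ell_k=m^{-k}$ and $f_k(t)=t-\ell_k\lfloor t/\ell_k\rfloor$. Hrycak's Venetian blind is the image of the map $\vp:[0,1)\to\mathbb C$ given by
\[
\vp(t)=t+\sum_{k=1}^m(\zeta^k-\zeta^{k-1})f_k(t).
\]
This map is an isometry on each interval $[i\ell_m,(i+1)\ell_m)$. A {\it node} is a point $z\in(0,1)\cap\ell_m\mathbb Z$. Its {\it level} is the least $p$ with $z\in\ell_p\mathbb Z$, and we set $h(z)=\theta\ell_p$. The key observation is that $\vp$ hardly contracts any distance.

\begin{lemma}\label{l:blind}
Let $0\le s<t<1$, and let $H$ be the largest value of $h(z)$ for nodes $z\in(s,t]$, or $0$ if there are none. Then
\[
(1-C/m)(t-s)\le|\vp(t)-\vp(s)|\le(1+C/m)(t-s)+CH.
\]
\end{lemma}

\begin{proof}
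Let $j\in\{0,\dots,m\}$ be the largest index with $t-s<\ell_j$. The terms with $k>j$ contribute at most $2\theta(t-s)$ to $\vp(t)-\vp(s)$. The interval $(s,t]$ contains at most one point of $\ell_j\mathbb Z$. Therefore
\[
\vp(t)-\vp(s)=\zeta^j(t-s)-w+O((t-s)/m),
\]
where $w=0$ if there is no such point, and
\[
w=\sum_{k=p}^j(\zeta^k-\zeta^{k-1})\ell_k=i\zeta^p\theta\ell_p(1+O(1/m))
\]
if there is one, of level $p\le j$. This gives the upper bound, and the lower bound when $w=0$. If $j\le p+1$, then $w$ is perpendicular to $\zeta^j$ up to an angle $O(1/m)$. If $j\geq p+2$, then $|w|\geq\theta\ell_p/2\geq3(t-s)$. In both cases the lower bound follows.
\end{proof}

Let $\Phi(t,u')=(\vp(t),u')$ for $(t,u')\in[0,1)\times[0,1]^{d-1}$. Let $F_m\subseteq\mathbb C\times\R^{d-1}\subseteq\R^n$ be the closure of the image of $\Phi$. By Lemma \ref{l:blind}, $\Phi^{-1}$ is $(1-C/m)^{-1}$-Lipschitz. The measure $\cH^d|_{F_m}$ is the image of $\cH^d$ under $\Phi$, so $F_m$ is upper regular uniformly in $m$. For $r\le1$, the nodes with $h(z)>r$ divide $[0,1)$ into intervals of length at least $r$. So each $t$ lies in an interval of length $r$ whose image under $\vp$ has diameter $\lesssim r$. This gives uniform lower regularity.

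\begin{lemma}\label{l:blindC}
For each $\sigma<1$, the sets $\cB_{F_m}(\sigma)$ are Carleson sets with norms bounded independently of $m$.
\end{lemma}

\begin{proof}
Let $\ve>0$ be small, depending on $\sigma$. Each $F_m$ is a finite union of rectangles, for which the Carleson norm is finite. So we may assume that $m\geq1/\ve$.

Suppose that $u=(t,u')$ is at distance more than $r$ from the boundary of $[0,1]^d$, and that every node $z$ with $|z-t|\le r$ has $h(z)\le\ve r$. By Lemma \ref{l:blind}, $\Phi$ maps $B(u,(1-C\ve)r)$ into $B(\Phi(u),r)$. The Lipschitz bound for $\Phi^{-1}$ then gives
\[
\cH^d_\infty(F_m\cap B(\Phi(u),r))\geq(1-C\ve)^{2d}(2r)^d\geq\sigma(2r)^d.
\]
The pairs $(u,r)$ with $u$ within $r$ of the boundary form a Carleson set. It remains to estimate the pairs with $|t-z|\le r<h(z)/\ve$ for some node $z$.

In a box of size $R$, the node $z$ contributes $\lesssim R^{d-1}\min\{R,h(z)/\ve\}$, and only the nodes in an interval of length $CR$ contribute. For each $p$ with $\ell_p\le R$, this interval has $\lesssim R/\ell_p$ nodes of level $p$. These levels contribute $\lesssim m\theta R^d/\ve=\pi R^d/\ve$ in total. The nodes of all the other levels are $R$-separated, so they contribute $\lesssim R^d$.
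\end{proof}

\begin{lemma}\label{l:proj}
For every $d$-dimensional subspace $V$, the orthogonal projection of $F_m$ to $V$ has measure $\lesssim1/m$.
\end{lemma}

\begin{proof}
There is a unit vector $v\in V$ orthogonal to $\{0\}\times\R^{d-1}$. Then $\langle\Phi(t,u'),v\rangle=\langle\vp(t),v'\rangle$ for some $v'\in\mathbb C=\R^2$ with $|v'|\le1$. Choose $1\le k\le m$ with $|\langle\zeta^k,v'\rangle|\le\theta$. On each of the $m^k$ intervals $[i\ell_k,(i+1)\ell_k)$, the map $\vp$ stays within $2\theta\ell_{k+1}$ of a segment of length $\ell_k$ parallel to $\zeta^k$. So the image of $F_m$ under $\langle\cdot,v\rangle$ has length $\lesssim\theta$. Since $\diam F_m\lesssim1$, the lemma follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graphs}]
Fix a large $m_0$, let $e_1$ be the first coordinate vector, and set
\[
E=\{0\}\cup\bigcup_{m\geq m_0}10^{-m}(F_m+10d\,e_1).
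\]
The diameter of the $m$-th block, its distance to the origin and its distance to the other blocks are all comparable to $10^{-m}$. So $E$ is compact and Ahlfors regular. For a small constant $c$, the pairs $(x,r)$ with $r\geq c|x|$ form a Carleson set, and for all other pairs $B(x,r)$ meets only one block. Moreover, the sum of $\min\{10^{-m},R\}^d$ over the blocks that meet a ball of radius $R$ is $\lesssim R^d$. By Lemma \ref{l:blindC}, $\cB_E(\sigma)$ is a Carleson set for all $\sigma<1$. By Lemma \ref{l:compare}, $E$ satisfies the WLD.

On the other hand, by Lemma \ref{l:proj}, a rotated $L$-Lipschitz graph meets the $m$-th block in measure $\lesssim_L10^{-md}/m$. Taking balls of radius $c10^{-m}$ centered on this block and letting $m\to\infty$, we see that $E$ does not have BPLG.
\end{proof}

\begin{thebibliography}{DGMV}

\bibitem[Azz]{Azz} J. Azzam, \emph{Semi-uniform domains and the $A_\infty$ property for harmonic measure}, arXiv:1711.03088.

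\bibitem[AH]{AH} J. Azzam and M. Hyde, \emph{The weak lower density condition and uniform rectifiability}, arXiv:2005.02030.

\bibitem[AV]{AV} J. Azzam and M. Villa, \emph{Quantitative comparisons of multiscale geometric properties}, Anal. PDE \textbf{14} (2021).

\bibitem[Bes]{Bes} A. S. Besicovitch, \emph{On the fundamental geometrical properties of linearly measurable plane sets of points (II)}, Math. Ann. \textbf{115} (1938).

\bibitem[Cap]{Cap} J. Capdevila Jov\'e, \emph{Besicovitch's example in higher dimensions: a purely unrectifiable set with large lower density}, arXiv:2607.05206.

\bibitem[Chr]{Chr} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990).

\bibitem[Dav]{Dav} G. David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoamericana \textbf{4} (1988).

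\bibitem[DS91]{DS91} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem[DS93]{DS93} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[DGMV]{DGMV} C. De Lellis, F. Glaudo, A. Massaccesi and D. Vittone, \emph{Besicovitch's $1/2$ problem and linear programming}, preprint, 2024.

\bibitem[Dic]{Dic} D. R. Dickinson, \emph{Study of extreme cases with respect to the densities of irregular linearly measurable plane sets of points}, Math. Ann. \textbf{116} (1939).

\bibitem[Dud]{Dud} R. M. Dudley, \emph{Real analysis and probability}, Cambridge Univ. Press, 2002.

\bibitem[Fal]{Fal} K. J. Falconer, \emph{The geometry of fractal sets}, Cambridge Univ. Press, 1985.

\bibitem[Jez]{Jez} C. Jeznach, \emph{Small constant uniform rectifiability}, arXiv:2307.16858.

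\bibitem[KRS]{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Existence of doubling measures via generalised nested cubes}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[Kra]{Kra} J. Krandel, \emph{Weak Carleson conditions in uniformly rectifiable metric spaces: the WCD and alpha numbers}, arXiv:2403.14479.

\bibitem[Mat95]{Mat95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[Mat21]{Mat21} P. Mattila, \emph{Rectifiability; a survey}, arXiv:2112.00540.

\bibitem[Pre]{Pre} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987).

\bibitem[PT]{PT} D. Preiss and J. Ti\v ser, \emph{On Besicovitch's $\frac12$-problem}, J. London Math. Soc. (2) \textbf{45} (1992).

\bibitem[Tol09]{Tol09} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. (3) \textbf{98} (2009).

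\bibitem[Tol15]{Tol15} X. Tolsa, \emph{Uniform measures and uniform rectifiability}, J. London Math. Soc. (2) \textbf{92} (2015).

\bibitem[WZ]{WZ} Z. Wang and S. Zhao, \emph{Besicovitch's $1/2$ problem in Hilbert spaces}, arXiv:2612.46731.

\end{thebibliography}

\end{document}
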